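\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\can}{can}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Exp}{Exp}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Generalized normal homogeneous metrics: a short proof]
{A short proof of the classification of generalized normal homogeneous
metrics on spheres and projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Berestovski\u\i--Nikonorov classification of
generalized normal homogeneous Riemannian metrics on spheres and projective
spaces, for every transitive compact connected Lie group. The proof works
directly from the metric definition. Existence follows from a dimension count
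on the round sphere and from the fact that Cheeger deformations preserve
generalized normal homogeneity. The restrictions on the parameters follow from
two inequalities for Killing fields. The complex, quaternionic and octonionic
spheres are treated together.

\vspace{2mm}\noindent
Key words and phrases: Cheeger deformations, Clifford--Wolf translations,
$\delta$-homogeneous spaces, Hopf fibrations, normal homogeneous Riemannian
manifolds.
\end{abstract}

\maketitle

\section*{Introduction}

The notion of a $\delta$-homogeneous space is due to Berestovski\u\i\ and Plaut
\cite{BP}. Its Riemannian theory was developed by Berestovski\u\i\ and
Nikonorov, see \cite{BN08} and the book \cite{Book}.

Let $(M,g)$ be a compact connected Riemannian manifold with distance $\rho$, and
let $G$ be a compact Lie group acting on it by isometries. The metric $g$ is
\textit{$G$-generalized normal homogeneous}, or
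\textit{$G$-$\delta$-homogeneous}, if for all $x,y\in M$ there is $f\in G$ with
\[
fx=y\qquad\text{and}\qquad \rho(z,fz)\le\rho(x,y)\quad\text{for all }z\in M.
\]
We call such an $f$ a \textit{$\delta$-translation from $x$ to $y$}. When no
group is named, the full isometry group is meant.

Normal homogeneous metrics have this property, but they are not the only ones.
Non-normal examples were found on $\mathbb{C}P^3$ in \cite{BN08}, on
$\mathbb{C}P^{2n+1}$ in \cite{BNN}, and on $S^{4n+3}$ in \cite{B1,B2}. For
spheres and projective spaces the complete answer was obtained by
Berestovski\u\i\ and Nikonorov in \cite{BN14}. Our purpose is to give a simpler
proof of their result, which we state as two theorems. The metrics $\xi_t$,
$\mu_t$, $\psi_t$ are obtained from the round metric $g_{\can}$ by multiplying
it by $t$ on the Hopf fibers of dimension $1$, $3$, $7$. The metrics $\mu_{t,s}$
and $\nu_t$ are defined in Section~\ref{spaces}. Throughout, $n\ge1$.

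\begin{theorem}[\cite{BN14}]\label{main}
Let a compact connected Lie group $G$ act transitively and almost effectively on
a sphere or a simply connected projective space $M$. A $G$-invariant Riemannian
metric on $M$ is $G$-generalized normal homogeneous if and only if it is a
multiple of a metric in the corresponding line of Table~\ref{tab}. A metric on a
real projective space is $G$-generalized normal homogeneous if and only if its
lift to the sphere is so for the lifted action.
\end{theorem}

\begin{table}[ht]
\caption{The $G$-generalized normal homogeneous metrics}\label{tab}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|r|l|l|l|}
\hline
 & $G$ & $M$ & metrics\\ \hline\hline
1 & $SO(n+1)$, $G_2$, $Spin(7)$ & $S^n$, $S^6$, $S^7$ & $g_{\can}$\\ \hline
2 & $SU(2)$ & $S^3$ & $g_{\can}$\\ \hline\hline
3 & $SU(n+1)$, $n\ge2$ & $S^{2n+1}$ & $\xi_t$, \ $\frac{n+1}{2n}\le t\le1$\\ \hline
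4 & $Sp(n+1)$ & $S^{4n+3}$ & $\mu_t$, \ $\frac12\le t\le1$\\ \hline
5 & $Spin(9)$ & $S^{15}$ & $\psi_t$, \ $\frac14\le t\le1$\\ \hline\hline
6 & $U(n+1)$ & $S^{2n+1}$ & $\xi_t$, \ $0<t\le1$\\ \hline
7 & $Sp(n+1)Sp(1)$ & $S^{4n+3}$ & $\mu_t$, \ $0<t\le1$\\ \hline
8 & $Sp(n+1)U(1)$ & $S^{4n+3}$ & $\mu_{t,s}$, \ $\frac12\le t\le1$, \ $0<s\le t$\\ \hline\hline
9 & $Sp(n+1)$ & $\mathbb{C}P^{2n+1}$ & $\nu_t$, \ $\frac12\le t\le1$\\ \hline
10 & $SU(n+1)$, $Sp(n+1)$, $F_4$ & $\mathbb{C}P^n$, $\mathbb{H}P^n$, $\mathbb{O}P^2$
 & the symmetric metric\\ \hline
\end{tabular}
\end{table}

\begin{theorem}[\cite{BN14}]\label{nonnormal}
A metric on a sphere or a simply connected projective space is generalized
normal homogeneous, without being normal homogeneous for any transitive
connected Lie group, exactly when it is homothetic to one of
\begin{gather*}
(S^{2n+1},\xi_t),\ \ n\ge2,\ \tfrac{n+1}{2n}<t<1;\qquad
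(S^{4n+3},\mu_{t,s}),\ \ \tfrac12<t<1,\ 0<s\le t;\\
(S^{15},\psi_t),\ \ \tfrac14<t<1;\qquad
(\mathbb{C}P^{2n+1},\nu_t),\ \ \tfrac12<t<1.
\end{gather*}
\end{theorem}

In \cite{BN14}, existence is derived from a characterization of
$\delta$-homogeneity by invariant convex bodies, from Firey's means of such
bodies, and from three constructions of Killing fields on round spheres. The
restrictions are obtained group by group. They rely on several results of
\cite{BN08}: an inequality for double brackets, the bounds for
$\mathbb{C}P^{2n+1}$, and the inheritance of $\delta$-homogeneity by totally
geodesic submanifolds. The group $Spin(9)$ needs a separate study in explicit
bases adapted to triality.

None of these tools is needed below. Apart from the classical description of the
homogeneous spaces themselves, everything is proved here. There are four main
steps.

1) Two subspaces of dimension $d+1$ in $\mathbb{R}^{2d}$ have a common nonzero
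vector. This settles all round spheres, including $Spin(9)/Spin(7)$
(Proposition~\ref{round}).

2) A $\delta$-translation for a Cheeger deformation is the product of a
$\delta$-translation for the original metric and an element of the deforming
group (Proposition~\ref{cheeger}).

3) The Euclidean length of a Killing field attains its maximum at a point where
the field is tangent to a Hopf fiber. This gives every upper bound in the table
(Proposition~\ref{upper}).

4) The trace of one second variation gives every lower bound
(Proposition~\ref{lower}).

Several ideas are borrowed. From \cite{BN14} we take the plan of interpolating
linearly between the duals of the round and normal metrics, the use of products
of two Clifford generators on $S^{15}$, and the projection to
$\mathbb{C}P^{2n+1}$ in line~8. The second variation is used in
\cite{BN08,BN14}; taking its trace spares us the determination of the Killing
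field. The deformation is Cheeger's \cite{Ch}; for its use on homogeneous spaces
see \cite{ST}. Diagonalization, as in step~3, is applied to Killing fields of
constant length in \cite{XD}. The count in step~1 may well be folklore as a
proof that $Spin(9)$ is transitive. Lemmas~\ref{easy}, \ref{dvec} and
\ref{commute} are known from \cite{BN08}, and we include their short proofs.

The paper is organized as follows. Section~\ref{spaces} fixes the spaces and
the metrics. Section~\ref{deform} deals with Cheeger deformations, and
Section~\ref{exist} shows that the metrics in Table~\ref{tab} are
$\delta$-homogeneous. Section~\ref{vectors} contains the two inequalities. The
proofs of both theorems are completed in Section~\ref{class}. In the conclusion
we recover two further results of \cite{BN14}.

\section{The homogeneous spaces and their invariant metrics}\label{spaces}

Let $\mathbb{F}$ be $\mathbb{C}$, $\mathbb{H}$ or the octonions $\mathbb{O}$,
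and let $d=\dim_{\mathbb{R}}\mathbb{F}$. Let $V=\mathbb{F}^{n+1}$, where $n=1$
if $\mathbb{F}=\mathbb{O}$, with the Euclidean product $(\cdot,\cdot)$ and norm
$|\cdot|$. Denote by $S$ the unit sphere of $V$ and put $o=(1,0,\dots,0)^T$.
Matrices act on the left and scalars on the right. We use the following notation.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c}
\mathbb{F}&G_0&G_1&\text{stabilizer $H$ of $o$ in }G_0&t_0\\ \hline
\mathbb{C}&SU(n+1)&U(n+1)&SU(n)&(n+1)/(2n)\\
\mathbb{H}&Sp(n+1)&Sp(n+1)Sp(1)&Sp(n)&1/2\\
\mathbb{O}&Spin(9)&Spin(9)&Spin(7)&1/4
\end{array}
\]

Let $E$ be the $(d+1)$-dimensional Euclidean space of operators
\[
P=\begin{pmatrix} r&\overline{u}\\ u&-r\end{pmatrix},\qquad
r\in\mathbb{R},\quad u\in\mathbb{F},\qquad |P|^2=r^2+|u|^2,
\]
on $\mathbb{F}^2$. They are symmetric and satisfy $P^2=|P|^2\Id$. Hence
$|Pz|=|P|\,|z|$ and, by polarization,
\begin{equation}\label{cliff}
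(Pz,Qz)=(P,Q)\,|z|^2,\qquad P,Q\in E,\quad z\in\mathbb{F}^2 .
\end{equation}
For unit $P,Q$, the product $QP$ lies in $SU(2)$ if $\mathbb{F}=\mathbb{C}$ and
in $Sp(2)$ if $\mathbb{F}=\mathbb{H}$. For $\mathbb{F}=\mathbb{O}$ these
products generate the standard model of $Spin(9)\subset SO(16)$, see
\cite{Har}. This group acts on $E$ by conjugation as $SO(9)$. If
$P_0,\dots,P_8$ is an orthonormal basis of $E$, then the products $P_iP_j$,
$i<j$, form a basis of $\mathfrak{spin}(9)$ which is orthonormal for an
invariant inner product.

By a \textit{line} we mean a subspace $z\mathbb{F}$, $z\ne0$, if
$\mathbb{F}\neq\mathbb{O}$, and the $(+1)$-eigenspace of a unit element of $E$
if $\mathbb{F}=\mathbb{O}$. The lines cut out the fibers of the Hopf fibration
of $S$, and $G_1$ permutes them. Write $v=v_1+v_2$ for the decomposition of a
tangent vector into its \textit{horizontal} part $v_1$, orthogonal to the
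fiber, and its \textit{vertical} part $v_2$. For $t>0$ put
\[
g_t(v,v)=|v_1|^2+t|v_2|^2 .
\]
This is $\xi_t$, $\mu_t$ or $\psi_t$ according to $\mathbb{F}$, and
$g_1=g_{\can}$. For $\mathbb{F}=\mathbb{H}$, $s>0$ and $v\in T_zS$ put
\[
\mu_{t,s}(v,v)=\mu_t(v,v)+(s-t)(v,z\mathbf{i})^2 .
\]
Thus $\mu_{t,t}=\mu_t$, and $\mu_{1,s}=\xi_s$ under the identification
$\mathbb{H}^{n+1}=\mathbb{C}^{2n+2}$. The metric $\nu_t$ is the one for which
\begin{equation}\label{pi}
\pi\colon(S^{4n+3},\mu_{t,s})\to(S^{4n+3}/U(1)=\mathbb{C}P^{2n+1},\nu_t)
\end{equation}
is a Riemannian submersion. It does not depend on $s$.

We use the following classical facts, see \cite{On,Zil}.

\smallskip
(A) (Montgomery--Samelson, Borel, Onishchik.) Up to a finite kernel and an
equivariant diffeomorphism, Table~\ref{tab} lists all transitive almost
effective actions of compact connected Lie groups on spheres and simply connected
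projective spaces. For an orthogonal action on a sphere the equivalence can be
taken orthogonal. The transitive actions on real projective spaces are induced
by those on spheres.

\smallskip
(B) Up to a factor, the invariant metrics are as follows: a single metric in
lines 1 and 10; the metrics $g_t$ in lines 3, 5, 6, 7; the metrics $\mu_{t,s}$
in line 8; the metrics $\nu_t$ in line 9.

\smallskip
For Theorem~\ref{nonnormal} only, we also need the connected isometry groups,
see \cite{Zil} and \cite[\S2.3]{COR}.

\smallskip
(C) The connected isometry groups of $g_t$ and $\mu_{t,s}$ lie in $SO(V)$. That
of $\nu_t$, $t\ne1$, is $Sp(n+1)/\{\pm\Id\}$.

\section{Cheeger deformations of generalized normal homogeneous spaces}
\label{deform}

Let a compact connected Lie group $G$ act transitively on $M$. We regard the
elements of its Lie algebra $\mathfrak{g}$ as vector fields on $M$, and write
$g^*$ for the quadratic form on $T^*M$ dual to a metric $g$.

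Let $L$ be a closed connected normal subgroup of $G$. Choose an
$\Ad(G)$-invariant inner product on its Lie algebra, with an orthonormal basis
$\{X_i\}$, and let $\ell(a)$ be the distance from the identity to $a$ in the
resulting bi-invariant metric on $L$. The form
\[
C_L(\eta)=\sum_i\eta(X_i)^2,\qquad \eta\in T^*M,
\]
is $G$-invariant. Rescaling the inner product multiplies it by an arbitrary
positive constant. If $L$ is transitive, then $C_L$ is dual to the
\textit{$L$-normal} metric, for which all the maps $L\to M$, $a\mapsto ax$, are
Riemannian submersions.

\begin{lemma}\label{easy}
{\rm 1)} Every $G$-normal metric is $G$-$\delta$-homogeneous.

{\rm 2)} If $(M,g)$ is $G$-$\delta$-homogeneous, then so is its quotient by a
compact group of isometries that acts freely and commutes with $G$.
\end{lemma}

\begin{proof}
1) We have $\rho(x,y)=\min\{\ell(a)\mid a\in G,\ ax=y\}$ for all $x,y$. A
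minimizing $a$ therefore moves no point farther than $\ell(a)=\rho(x,y)$.

2) Lift two points of the quotient to points $x,y$ at the same distance. The
projection does not increase distances, so a $\delta$-translation from $x$ to
$y$ induces a $\delta$-translation between the given points.
\end{proof}

\begin{prop}\label{cheeger}
If $g$ is $G$-$\delta$-homogeneous, then so is the metric $\tilde g$ defined by
$\tilde g^*=g^*+C_L$.
\end{prop}

\begin{proof}
Give $L\times M$ the product metric. The map $(a,z)\mapsto a^{-1}z$ is the
quotient map of the free isometric action $b(a,z)=(ba,bz)$. Its differential at
$(e,z)$ is $(X,v)\mapsto v-X(z)$, so the pullback of $\eta\in T_z^*M$ has
squared length $g^*(\eta)+C_L(\eta)$. Hence this map is a Riemannian submersion
onto $(M,\tilde g)$. The distance $\tilde\rho(x,y)$ equals the distance from
$(e,y)$ to the fiber $\{(a,ax)\}$ over $x$, that is,
\[
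\tilde\rho(x,y)^2=\min_{a\in L}\bigl(\ell(a)^2+\rho(ax,y)^2\bigr).
\]
Take a minimizing $a$ and a $\delta$-translation $f\in G$ from $ax$ to $y$ for
the metric $g$. Then $fa$ maps $x$ to $y$, and for every $z$,
\[
\tilde\rho(z,faz)^2\le\ell(a)^2+\rho(az,faz)^2\le\ell(a)^2+\rho(ax,y)^2
=\tilde\rho(x,y)^2 .\qedhere
\]
\end{proof}

\section{Round spheres and their deformations}\label{exist}

\begin{prop}\label{round}
The round sphere $(S,g_1)$ is $G_0$-$\delta$-homogeneous.
\end{prop}

\begin{proof}
Let $x,y\in S$. After applying an element of $G_0$, we may assume that they lie
in $\mathbb{F}^2\subset V$. The subspaces $Ex$ and $Ey$ of
$\mathbb{F}^2=\mathbb{R}^{2d}$ both have dimension $d+1$. So $Px=Qy\neq0$ for
some $P,Q\in E$. Then $|P|=|Q|$, and we may take $|P|=|Q|=1$.

Put $f=QP$. Then $fx=y$, and by \eqref{cliff},
\[
(fz,z)=(P,Q)\,|z|^2\qquad\text{for all } z\in\mathbb{F}^2 .
\]
Extend $f$ by the identity on the orthogonal complement of $\mathbb{F}^2$. We get
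an element of $G_0$ with $(fz,z)\ge(P,Q)=(y,x)$ for all $z\in S$. This says that
$\rho(z,fz)\le\rho(x,y)$.
\end{proof}

The parameters of the normal metrics are well known \cite[Table 2.4]{GZ}, and
they are quickly found in our model.

\begin{lemma}\label{normal}
The metric $g_{t_0}$ is $G_0$-normal.
\end{lemma}

\begin{proof}
The form $C_{G_0}$ is $G_1$-invariant, so by (B) the $G_0$-normal metric is a
multiple of some $g_t$. It remains to find $t$.

For $\mathbb{F}\ne\mathbb{O}$ use the norm $\|X\|^2=\frac12\sum|X_{jk}|^2$ on
$\mathfrak{g}_0$. The shortest $X$ with $Xo=(0,1,0,\dots,0)^T$ has two nonzero
entries $\pm1$, so $\|X\|^2=1$. The shortest $X$ with $Xo=o\mathbf{i}$ is
$\diag(\mathbf{i},-\mathbf{i}/n,\dots,-\mathbf{i}/n)$ in $\mathfrak{su}(n+1)$
and $\diag(\mathbf{i},0,\dots,0)$ in $\mathfrak{sp}(n+1)$. In both cases
$\|X\|^2=t_0$.

For $\mathbb{F}=\mathbb{O}$ take $P_0=\diag(1,-1)$. Of the $36$ operators
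$P_iP_j$, $8$ anticommute with $P_0$ and $28$ commute with it. So $8$ of the
unit vectors $P_iP_jo$ are horizontal and $28$ are vertical. Thus $C_{G_0}$ has
trace $8$ on the $8$-dimensional horizontal space and trace $28$ on the
$7$-dimensional vertical space. Hence $1/t=4$.
\end{proof}

\begin{prop}\label{suff}
Every metric in Table~\ref{tab} is $G$-$\delta$-homogeneous for the group $G$ of
its line.
\end{prop}

\begin{proof}
The metrics in lines 1, 2 and 10 are $G$-normal, so Lemma~\ref{easy} applies.
For the other lines we identify covectors with vectors by means of $g_1$. Then
\[
g_t^*(v)=|v_1|^2+t^{-1}|v_2|^2 .
\]

\textit{Lines 3--5.} The values $t=1$ and $t=t_0$ are covered by
Proposition~\ref{round} and by Lemmas~\ref{normal} and \ref{easy}. For $t_0<t<1$
we have $g_t^*=\theta g_1^*+(1-\theta)g_{t_0}^*$ with $0<\theta<1$. Apply
Proposition~\ref{cheeger} to $\theta^{-1}g_1$ with $L=G_0$.

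\textit{Lines 6, 7.} For $t<1$ we have $g_t^*(v)=g_1^*(v)+(t^{-1}-1)|v_2|^2$.
Apply Proposition~\ref{cheeger} to $g_1$, where $L$ is the group $U(1)$ or
$Sp(1)$ of unit scalars.

\textit{Line 8.} The case $s=t$ follows from line 4. For $s<t$ we have
$\mu_{t,s}^*(v)=\mu_t^*(v)+(s^{-1}-t^{-1})(v,z\mathbf{i})^2$. Apply
Proposition~\ref{cheeger} to $\mu_t$ with $L=U(1)$.

\textit{Line 9} follows from line 4 and Lemma~\ref{easy}.
\end{proof}

\section{Two inequalities for \texorpdfstring{$\delta$}{delta}-vectors}
\label{vectors}

Let $g$ be a $G$-invariant metric on $M$. We say that $X\in\mathfrak{g}$ is a
\textit{$\delta$-vector for $v\in T_xM$} if $X(x)=v$ and $g(X,X)\le g(v,v)$ at
all points of $M$. In the next lemma the compact group $G$ may be disconnected.

\begin{lemma}\label{dvec}
If $g$ is $G$-$\delta$-homogeneous, then every tangent vector has a
$\delta$-vector.
\end{lemma}

\begin{proof}
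We may assume that the action is effective and that $0\ne v\in T_xM$. Let
$f_k\in G$ be a $\delta$-translation from $x$ to $\Exp_x(v/k)$. Then $f_k\to e$.
Passing to a subsequence, we can write $f_k=\exp(\varepsilon_kX_k)$, where
$\varepsilon_k\to+0$ and $X_k\to X\neq0$.

In normal coordinates centered at any point $z$ we have
$f_kz=\varepsilon_kX(z)+o(\varepsilon_k)$. So $\rho(z,f_kz)/\varepsilon_k$ tends
to the length of $X(z)$, and this length is maximal at $z=x$. In particular
$X(x)\ne0$. Since $X(x)=\lim v/(k\varepsilon_k)$, a multiple of $X$ is a
$\delta$-vector for $v$.
\end{proof}

\begin{lemma}\label{commute}
If every tangent vector has a $\delta$-vector, then every diffeomorphism $b$ of
$M$ commuting with $G$ is an isometry.
\end{lemma}

\begin{proof}
If $X$ is a $\delta$-vector for $v\in T_xM$, then $b_*v=X(bx)$ is not longer
than $v$. The same applies to $b^{-1}$.
\end{proof}

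We return to the sphere $S$. Here $X(z)=Xz$ for a skew-symmetric operator $X$
on $V$.

\begin{prop}\label{upper}
Let $G\subset G_1$, and let $g$ be a $G$-invariant metric on $S$ which equals
$\tau g_{\can}$ on vertical vectors. If $v$ has a $\delta$-vector $X$, then
$g(v,v)\ge\tau|v|^2$. In particular, if $g=g_t$ and some nonzero horizontal
vector has a $\delta$-vector, then $t\le1$.
\end{prop}

\begin{proof}
The space $V$ is an orthogonal sum of $X$-invariant lines. For
$\mathbb{F}\neq\mathbb{O}$ this is the spectral theorem for skew-Hermitian
matrices, because multiplication by a scalar preserves every line. For
$\mathbb{F}=\mathbb{O}$, the skew-symmetric map $P\mapsto[X,P]$ of the
$9$-dimensional space $E$ annihilates some unit $P$. Then $X$ preserves the two
eigenspaces of $P$, which are lines.

Consequently the maximum of $|Xz|$ over $S$ is attained at a point $z$ of an
$X$-invariant line. At this point $Xz$ is vertical, so
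\[
g(v,v)\ge g(Xz,Xz)=\tau|Xz|^2\ge\tau|v|^2.\qedhere
\]
\end{proof}

\begin{prop}\label{lower}
If a nonzero vertical vector at $o$ has a $\delta$-vector $X\in\mathfrak{g}_0$
with respect to $g_t$, then $t\ge t_0$.
\end{prop}

\begin{proof}
Let $\langle\cdot,\cdot\rangle$ be the invariant inner product on
$\mathfrak{g}_0$ that induces $g_{t_0}$. Let $\mathfrak{k}$ be the Lie algebra
of the stabilizer of the fiber through $o$. It consists of all $Y$ such that
$Yo$ is vertical, so $X\in\mathfrak{k}$. Take the orthogonal decompositions
$\mathfrak{g}_0=\mathfrak{k}\oplus\mathfrak{p}_1$ and
$\mathfrak{k}=\mathfrak{h}\oplus\mathfrak{p}_2$, and write $Y_i$ for the
$\mathfrak{p}_i$-component of $Y$. The map $Y\mapsto Yo$ is an isometry of
$\mathfrak{p}_1\oplus\mathfrak{p}_2$ onto $(T_oS,g_{t_0})$ and takes
$\mathfrak{p}_2$ onto the vertical space. Therefore
\[
g_t(Yo,Yo)=\|Y_1\|^2+\frac{t}{t_0}\|Y_2\|^2,\qquad Y\in\mathfrak{g}_0 .
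\]

Let $U\in\mathfrak{p}_1$. The squared length of $X$ at the point
$\exp(-\varepsilon U)o$ is $g_t(Yo,Yo)$, where
\[
Y=\Ad(\exp\varepsilon U)X
=X+\varepsilon[U,X]+\tfrac{\varepsilon^2}{2}[U,[U,X]]+O(\varepsilon^3).
\]
It is maximal at $\varepsilon=0$. Since $X_1=0$ and $[U,X]\in\mathfrak{p}_1$,
the coefficient of $\varepsilon^2$ gives
\[
\|[U,X]\|^2-\frac{t}{t_0}\langle[U,X_2],[U,X]\rangle\le0 .
\]
Sum this over an orthonormal basis $\{U_j\}$ of $\mathfrak{p}_1$. We obtain
\begin{equation}\label{trace}
B(X,X)\le\frac{t}{t_0}B(X_2,X),\qquad\text{where}\quad
B(Y,Z)=\sum_j\langle[U_j,Y],[U_j,Z]\rangle .
\end{equation}

The form $B$ on $\mathfrak{k}$ is $\Ad(H)$-invariant. It is positive definite,
because its kernel $\{Y\in\mathfrak{k}\mid[Y,\mathfrak{p}_1]=0\}$ is a proper
ideal of the simple algebra $\mathfrak{g}_0$. Moreover,
$B(\mathfrak{h},\mathfrak{p}_2)=0$ by Schur's lemma. Indeed, $\mathfrak{h}$ is
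zero or a nontrivial irreducible $H$-module, while $\mathfrak{p}_2$ is a trivial
module for $\mathbb{F}\ne\mathbb{O}$ and has dimension $7<\dim\mathfrak{h}$ for
$\mathbb{F}=\mathbb{O}$. Hence $0<B(X_2,X)=B(X_2,X_2)\le B(X,X)$, and
\eqref{trace} yields $t\ge t_0$.
\end{proof}

The next lemma carries both inequalities over to $\mathbb{C}P^{2n+1}$.

\begin{lemma}\label{lift}
Let $\mathbb{F}=\mathbb{H}$, and let $v\in T_oS$ be orthogonal to $o\mathbf{i}$.
If $X\in\mathfrak{sp}(n+1)$ is a $\delta$-vector for $\pi_*v$ with respect to
$\nu_t$, then it is a $\delta$-vector for $v$ with respect to $\mu_t$.
\end{lemma}

\begin{proof}
Let $z\in S$. The vertical part of $Xz$ is $zp$ for an imaginary quaternion $p$.
Choose a unit quaternion $q$ with $\overline{q}pq\in\mathbb{R}\mathbf{j}$, and
put $w=zq$. The vector $Xw=(Xz)q$ has the same $\mu_t$-length as $Xz$. Its
vertical part is $w\,\overline{q}pq$, so it is orthogonal to $w\mathbf{i}$. Thus
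\[
\mu_t(Xz,Xz)=\nu_t(\pi_*Xw,\pi_*Xw)\le\nu_t(\pi_*v,\pi_*v)=\mu_t(v,v).
\]
Finally, $Xo=v+c\,o\mathbf{i}$ for some real $c$, and the inequality at $z=o$
forces $c=0$.
\end{proof}

\section{The classification}\label{class}

\begin{proof}[Proof of Theorem~\ref{main}]
By (A), we need only consider the actions in Table~\ref{tab}. Sufficiency is
Proposition~\ref{suff}. For necessity, by Lemma~\ref{dvec}, it is enough to prove
the following statement.

\smallskip
$(*)$ \textit{If every tangent vector has a $\delta$-vector in $\mathfrak{g}$,
then the metric is a multiple of one in the line of $G$.}
\smallskip

\textit{Lines 1, 2, 10.} In lines 1 and 10 there is nothing to prove, by (B). In
line 2 the metric is bi-invariant by Lemma~\ref{commute}, hence round.

\textit{Lines 3--7.} In line 4 the metric is $Sp(n+1)Sp(1)$-invariant by
Lemma~\ref{commute}. So in all five lines it is a multiple of some $g_t$, by
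(B). Proposition~\ref{upper} gives $t\le1$. In lines 3--5,
Proposition~\ref{lower} gives $t\ge t_0$.

\textit{Line 9.} Up to a factor the metric is $\nu_t$. By Lemma~\ref{lift}, the
horizontal vectors at $o$ and the vertical vector $o\mathbf{j}$ have
$\delta$-vectors in $\mathfrak{sp}(n+1)$ with respect to $\mu_t$.
Propositions~\ref{upper} and \ref{lower} give $\frac12\le t\le1$.

\textit{Line 8.} Up to a factor the metric is $\mu_{t,s}$. If $v$ is orthogonal
to a fiber of the Riemannian submersion \eqref{pi}, then a $\delta$-vector for
$v$ projects to a $\delta$-vector for $\pi_*v$. The factor $U(1)$ acts trivially
on the base, so line 9 gives $\frac12\le t\le1$. Next, $G\subset U(2n+2)$, and
$\mu_{t,s}=s\,g_{\can}$ on the complex Hopf fibers. Proposition~\ref{upper} with
$\mathbb{F}=\mathbb{C}$, $\tau=s$ and $v=o\mathbf{j}$ gives $t\ge s$. This proves
$(*)$.

If a real projective space is $G$-$\delta$-homogeneous, then its
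$\delta$-vectors lift to the sphere. So the sphere is $G$-$\delta$-homogeneous by
$(*)$ and Proposition~\ref{suff}. The converse follows from Lemma~\ref{easy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonnormal}]
We first list the $G$-normal metrics up to a factor. In lines 1, 2 and 10 they
are the metrics shown. By Lemma~\ref{normal}, they are $g_{t_0}$ in lines 3--5
and $\nu_{1/2}$ in line 9. In lines 6--8 we have $G=G_0L$, where $L$ consists of
scalars, and the forms $C_G$ are the combinations $\alpha C_{G_0}+\beta C_L$ with
$\alpha,\beta>0$. This gives $g_t$ with $t<t_0$ in lines 6 and 7, and
$\mu_{1/2,s}$ with $s<\frac12$ in line 8.

Every $\delta$-homogeneous metric occurs in Table~\ref{tab} up to homothety: use
Lemma~\ref{dvec} and apply $(*)$ to the connected isometry group. Deleting the
normal metrics from the table, and recalling that $\mu_{1,s}=\xi_s$ and that
$\nu_1$ is symmetric, we are left with the list in the theorem.

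It remains to show that no metric $g$ of this list is normal for a transitive
connected Lie group $G'$ of isometries. The closure of $G'$ occurs in the table,
so its center has dimension at most one. Such a compact group has no proper dense
connected Lie subgroup, so $G'$ is closed. For $g=\nu_t$, facts (A) and (C) give
$G'=Sp(n+1)/\{\pm\Id\}$, which would force $t=\frac12$.

On a sphere, $G'\subset SO(V)$ by (C). By (A), an orthogonal map then takes $g$
to a multiple of one of the normal metrics listed above. Compare their
eigenvalues relative to $g_{\can}$. The largest eigenvalue of each of these
metrics is $1$, so the factor is $1$. The metric $g$ has exactly $d-1$
eigenvalues less than $1$, counted with multiplicity, and the greatest of them
is $t>t_0$. But if a listed normal metric on the same sphere has exactly $d-1$
such eigenvalues, they are all at most $t_0$. This is a contradiction.
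\end{proof}

\section*{The conclusion}

Two further results of \cite{BN14} follow from the arguments above.

First, in the proof of Proposition~\ref{round} one may extend $QP$ to the
complement of $\mathbb{F}^2$ by
$\diag(e^{\mathbf{i}\varphi},e^{-\mathbf{i}\varphi},e^{\mathbf{i}\varphi},\dots)$,
where $\cos\varphi=(P,Q)$, instead of the identity. Then $(fz,z)=\cos\varphi$ on
all of $S$, so $f$ moves all points by the same distance. Hence the round sphere
is Clifford--Wolf homogeneous with respect to $U(n+1)$, $Sp(n+1)$, $Spin(9)$ and,
for odd $n$, $SU(n+1)$.

Second, let $G$ act transitively on a sphere of dimension at least $5$. By
Theorems~\ref{main} and \ref{nonnormal}, there is a $G$-generalized normal
homogeneous metric that is not normal homogeneous exactly in lines 3--8, that is,
exactly when the $G$-invariant metrics are not all proportional. Spheres of
smaller dimension carry no such metrics.

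\end{document}
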